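\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{th:main}}
\newtheorem*{cormain}{Corollary~\ref{c:main}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$\chi$-bounds, separators and odd holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An \emph{odd hole} is a chordless cycle of odd length at least~5. We
  prove that a graph on $n$ vertices with no odd hole and clique number
  $\omega$ can be colored with $(\omega\log n)^{O(\log\omega)}$ colors.
  So the chromatic number of such a graph is quasi-polynomial in
  $\omega$ as long as $n\le 2^{\omega^{O(1)}}$, and it is subexponential
  in $\omega$ until $n$ is almost doubly exponential. The known bound in
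  terms of $\omega$ alone is doubly exponential. The proof rests on a
  separator theorem for graphs with no odd hole.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are in base~2. We write
$\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number of $G$,
the size of its largest clique, and the size of its largest stable set.
A class closed under taking induced subgraphs is \emph{$\chi$-bounded}
if its members satisfy $\chi\le f(\omega)$ for some function $f$. It is
\emph{polynomially $\chi$-bounded} if $f$ can be a polynomial. A
\emph{hole} is a chordless cycle of length at least~4, and an
\emph{antihole} is the complement of a hole. A graph is
\emph{odd-hole-free} if none of its induced subgraphs is a hole of odd
length.

Gy\'arf\'as~\cite{Gy} conjectured that odd-hole-free graphs are
$\chi$-bounded. Scott and Seymour~\cite{SS} proved this with the bound
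$2^{2^{\omega+2}}$, and to our knowledge no published bound is better
than doubly exponential. The truth is expected to be far smaller. A
conjecture of Ho\`ang and McDiarmid~\cite{HM} would give $2^{\omega-1}$.
Pham and Trotignon~\cite{PT} ask for a polynomial bound, and they single
out odd-hole-free graphs as the class for which such a bound matters
most. The reason is that a class in which all triangle-free graphs are
bipartite consists of odd-hole-free graphs, so any bound for them
constrains $\chi$-bounding functions in general. A polynomial bound
cannot follow from $\chi$-boundedness alone, by a construction of
Bria\'nski, Davies and Walczak~\cite{BDW}.

One piece of evidence for a polynomial bound is the theorem of
Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} that a graph on $n$
vertices with no hole of length~5 has a clique or a stable set of size
$n^c$, for a constant $c>0$. But a polynomial $\chi$-bound predicts much
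more, namely a stable set of size $n/\omega^{O(1)}$. Our main result
comes within a quasi-polynomial factor in $\omega$ and $\log n$ of this
prediction.

\begin{thmmain}
  Every odd-hole-free graph $G$ with $n\ge2$ vertices and clique number
  $\omega$ satisfies $\chi(G)\le(2\omega\log n)^{24\log\omega}$.
\end{thmmain}

\begin{cormain}
  Let $G$ be an odd-hole-free graph with $n$ vertices and clique number
  $\omega\ge2$.
  \begin{itemize}
  \item If $n\le2^{\omega^d}$, then
    $\chi(G)\le\omega^{24(d+2)\log\omega}$.
  \item If $\omega$ is large enough and
    $\log\log n\le\omega/(25\log\omega)$, then $\chi(G)\le2^{\omega-1}$.
  \end{itemize}
\end{cormain}

This does not settle the question of Pham and Trotignon. Our bound is
not polynomial in $\omega$, and we were not able to remove its
dependence on $n$. When $n$ is enormous compared with $\omega$, the bound
of~\cite{SS} remains better.

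The proof of Scott and Seymour passes from $\omega-1$ to $\omega$, and
squares the bound in doing so. Ours passes from $2\omega/3$ to $\omega$,
and multiplies the bound by a polynomial in $\omega$ and $\log n$. The
step is a separator theorem (Theorem~\ref{th:sep}). Informally, an
odd-hole-free graph either has a stable set nearly as large as we can
guarantee for clique number $2\omega/3$, or it falls into pieces of at
most half its size after a tiny fraction of its vertices is deleted.

Several ingredients come from earlier work. Comparing the parities of
paths on the two sides of a layer is the method of~\cite{SS}. Passing to
vertices with private neighbors is central in~\cite{CSSS}. A
quasi-polynomial recurrence, based on the fact that the common neighbors
of a large clique have a much smaller clique number, was used by Scott,
Seymour and Spirkl~\cite{SSS} for $P_5$-free graphs; that class is now
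known to be polynomially $\chi$-bounded, by a theorem of
Nguyen~\cite{Ng}. Cutting a graph along a thin layer of a breadth-first
search goes back to Awerbuch~\cite{Aw}. For bounds that involve a power
of $\log n$ in another $\chi$-boundedness problem, see the work of
Bierbaumer and Buci\'c~\cite{BB} on the Gy\'arf\'as--Sumner conjecture.
The only result that we use without proof is the strong perfect graph
theorem.

\subsection*{Outline of the paper}

Section~\ref{sec:hall} sets up the notation and introduces the Hall
ratio, which is the parameter that we bound by induction.

Section~\ref{sec:nbd} contains the only two arguments that use the
absence of odd holes. Both control the Hall ratio of certain
neighborhoods.

In Section~\ref{sec:clique}, we show that in a counterexample to the
separator theorem, every large clique has a vertex that can be cut off
from the bulk of the graph.

In Section~\ref{sec:sep}, we combine these cuts into a single one and
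prove the separator theorem.

In Section~\ref{sec:chi}, we deduce the bound on the chromatic number.

Section~\ref{sec:open} lists open questions.

\section{The Hall ratio}
\label{sec:hall}

Let $G$ be a graph and $X\subseteq V(G)$. We write $\omega(X)$ and
$\alpha(X)$ for $\omega(G[X])$ and $\alpha(G[X])$, and we call $X$
\emph{connected} if $G[X]$ is. Components are treated as vertex sets. We
denote by $N(X)$ the set of vertices outside $X$ with a neighbor in $X$,
and we put $N[v]=N(v)\cup\{v\}$. Two disjoint sets are \emph{complete}
to each other if all edges between them are present, and
\emph{anticomplete} if none is. The \emph{ball} of radius $j$ around $s$
in a graph is the set of vertices at distance at most $j$ from $s$. A
\emph{balanced separator} of $G$ is a set $W$ such that every component
of $G\sm W$ has at most $|V(G)|/2$ vertices.

The \emph{Hall ratio} of $X$ is
\[
  \rho(X)=\max\{\,|Y|/\alpha(Y):\emptyset\ne Y\subseteq X\,\},
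\]
with $\rho(\emptyset)=0$ and $\rho(G)=\rho(V(G))$. It does not decrease
when $X$ grows.

\begin{lemma}
  \label{l:hall}
  Let $G$ be a graph on $n\ge1$ vertices and $X,X'\subseteq V(G)$. Then
  $\rho(X\cup X')\le\rho(X)+\rho(X')$, $|X|\le\rho(X)\alpha(G)$, and
  $\chi(G)\le(1+\ln n)\rho(G)$.
\end{lemma}

\begin{proof}
  For $Y\subseteq X\cup X'$ we have
  $|Y|\le|Y\cap X|+|Y\cap X'|\le(\rho(X)+\rho(X'))\alpha(Y)$, which gives
  the first inequality. The second follows from the definition. For the
  third, repeatedly delete a largest stable set. After $t$ steps at most
  $ne^{-t/\rho(G)}$ vertices are left, so $1+\rho(G)\ln n$ steps suffice.
\end{proof}

\begin{theorem}[Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST}]
  \label{th:spgt}
  If no induced subgraph of $G$ is a hole or an antihole with an odd
  number of vertices, then $\chi(G)=\omega(G)$.
\end{theorem}

\subsection*{Standing assumptions}

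In Sections~\ref{sec:nbd}, \ref{sec:clique} and~\ref{sec:sep}, we fix
integers $k\ge2$ and $L\ge1$, a real number $\tau\ge1$, and an
odd-hole-free graph $G$ on $m$ vertices, with
\[
  1\le m\le2^{L-1}\quad\text{and}\quad\omega(G)\le k.
\]
A set $X\subseteq V(G)$ is \emph{light} if $\omega(X)\le2k/3$. We assume
that $\rho(X)\le\tau$ for every light set $X$. Note that if a clique has
more than $k/3$ vertices, then its common neighbors form a light set. We
put
\[
  \eps=\frac1{16L}\quad\text{and}\quad\sigma_0=6k^2L\tau .
\]

\section{Neighborhoods with small Hall ratio}
\label{sec:nbd}

The first lemma bounds the Hall ratio of a union of many neighborhoods,
at a cost that is logarithmic in their number.

\begin{lemma}
  \label{l:union}
  Let $R$ be a non-empty connected set, and let $E_1,\dots,E_t$ be sets
  such that $t\le m$ and each $R\cup E_i$ is connected. Let $B$ be a set
  disjoint from $R\cup E_1\cup\dots\cup E_t$ and anticomplete to $R$,
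  such that $B\subseteq N(E_1)\cup\dots\cup N(E_t)$. If $\sigma>0$ and
  $\rho(N(E_i)\cap B)\le\sigma$ for all $i$, then $\rho(B)\le6kL\sigma$.
\end{lemma}

\begin{proof}
  The hypotheses hold for every subset of $B$, so it is enough to prove
  that $\alpha(B)\ge|B|/(6kL\sigma)$.

  For $x\in B$, let $d(x)$ be the number of indices $i$ with
  $x\in N(E_i)$. Since $1\le d(x)\le2^{L-1}$, there is an integer
  $j\ge0$ such that at least $|B|/L$ vertices of $B$ satisfy
  $2^j\le d(x)<2^{j+1}$. Select each index independently with
  probability $p=2^{-j-1}$. For such a vertex $x$, the probability that
  $x\in N(E_i)$ for exactly one selected $i$ is
  \[
    d(x)\,p\,(1-p)^{d(x)-1}\ge\tfrac12(1-p)^{1/p-1}\ge\frac1{2e}>\frac16 .
  \]
  So we can fix a selection for which at least $|B|/(6L)$ vertices of
  $B$ belong to $N(E_i)$ for exactly one selected $i$. Sort these
  vertices according to that index, and keep a largest stable set $I_i$
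  in the part with index $i$. The union $I$ of the sets $I_i$ has at
  least $|B|/(6L\sigma)$ vertices.

  We claim that $G[I]$ contains no odd antihole. The antihole on five
  vertices is an odd hole, so suppose that $v_1,\dots,v_r$ form an
  ant'ihole in $G[I]$ with $r\ge7$. Its non-adjacent pairs are the pairs
  of cyclically consecutive vertices. Each $I_i$ is stable, so it
  contains at most two vertices of the antihole, and if it contains two
  then they are consecutive. If this happens for some $i$, choose the
  notation so that they are $v_1$ and $v_2$. Let $v_1\in I_a$ and
  $v_2\in I_b$, possibly with $a=b$. In all cases, none of $v_3,v_4,v_r$
  is in $I_a\cup I_b$. So these three vertices are anticomplete to the
  connected set $R\cup E_a\cup E_b$.

  Both $v_1$ and $v_2$ have a neighbor in $R\cup E_a\cup E_b$. Hence
  there is a chordless path $P$ from $v_1$ to $v_2$, of length at
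  least~2, with its interior in this set. The paths $v_1v_4v_2$ and
  $v_1v_3v_rv_2$ are chordless, and each of them forms a hole with $P$.
  One of these two holes is odd, a contradiction. This proves the claim.

  By Theorem~\ref{th:spgt}, $G[I]$ is $k$-colorable. So
  $\alpha(B)\ge|I|/k\ge|B|/(6kL\sigma)$.
\end{proof}

The second lemma uses only the absence of holes of length~5. Let $u$ be
a vertex, $X\subseteq N(u)$ and $F\subseteq V(G)\sm N[u]$. We define
\[
  F^+=\{\,y\in F:\rho(N(y)\cap X)>k\tau\,\}.
\]

\begin{lemma}
  \label{l:plus}
  The set $F^+$ is light.
\end{lemma}

\begin{proof}
  Suppose that $K\subseteq F^+$ is a clique with $|K|>2k/3$. For
  distinct $y,y'\in K$, let $X(y,y')$ be the set of vertices of $X$
  adjacent to $y$ and not to $y'$. If $x\in X(y,y')$ and $x'\in X(y',y)$
  are non-adjacent, then $uxyy'x'u$ is a hole of length~5. So $X(y,y')$
  is complete to $X(y',y)$. One of these two sets therefore has clique
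  number at most $k/2$, and is light.

  By averaging, some $y\in K$ is such that $X(y,y')$ is light for at
  least $(|K|-1)/2$ vertices $y'\in K$. Let $Q$ consist of $y$ and these
  vertices. Then $|Q|>k/3$, so the common neighbors of $Q$ form a light
  set. Every other vertex of $N(y)\cap X$ is in $X(y,y')$ for some
  $y'\in Q\sm\{y\}$. Thus $N(y)\cap X$ is covered by $|Q|\le k$ light
  sets. This gives $\rho(N(y)\cap X)\le k\tau$, contrary to $y\in F^+$.
\end{proof}

We will use the two lemmas together in the following form.

\begin{lemma}
  \label{l:ball}
  Let $u,X,F,F^+$ be as above. Let $s$ be either a vertex of $F\sm F^+$,
  or a vertex outside $X\cup F$ with no neighbor in $X$. Let $R_j$ be
  the ball of radius $j$ around $s$ in $G[(F\sm F^+)\cup\{s\}]$. Then
  $\rho(N(R_j)\cap X)\le(j+1)\sigma_0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
  We have $\rho(N(R_0)\cap X)\le k\tau\le\sigma_0$. For $i\ge1$, let
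  $B_i$ be the set of vertices of $X$ with a neighbor in $R_i$ and none
  in $R_{i-1}$. Apply Lemma~\ref{l:union} to $R=R_{i-1}$, to the sets
  $\{y\}$ with $y\in R_i\sm R_{i-1}$, and to $B=B_i$, with
  $\sigma=k\tau$. We obtain $\rho(B_i)\le\sigma_0$. Summing over
  $i\le j$ gives the result.
\end{proof}

\section{Separating the neighborhoods of a clique}
\label{sec:clique}

We first separate the private neighbors of the two ends of an edge.

\begin{lemma}
  \label{l:edge}
  For every edge $uv$ of $G$, there are sets $S_{uv}$ and $T_{uv}$ with
  \[
    \rho(S_{uv})\le102\,k^4L^2\tau\quad\text{and}\quad
    |T_{uv}|\le\eps m/k^2
  \]
  that have the following property. If a connected set $A$ is disjoint
  from $S_{uv}\cup T_{uv}\cup\{u,v\}$ and contains no common neighbor of
  $u$ and $v$, then $A$ is anticomplete to $u$ or to $v$.
\end{lemma}

\begin{proof}
  Let $X=N(u)\sm N[v]$, $F=V(G)\sm N[u]$ and $s=v$. Define $F^+$ and the
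  balls $R_j$ as in Lemma~\ref{l:ball}. Put $q=16Lk^2$. The sets
  $R_{j+1}\sm R_j$ are pairwise disjoint, so there is
  $j\in\{1,\dots,q\}$ with $|R_{j+1}\sm R_j|\le m/q=\eps m/k^2$. Set
  \[
    T_{uv}=R_{j+1}\sm R_j\quad\text{and}\quad
    S_{uv}=F^+\cup(N(R_j)\cap X).
  \]
  By Lemmas~\ref{l:plus} and~\ref{l:ball},
  $\rho(S_{uv})\le(q+2)\sigma_0\le17Lk^2\sigma_0=102\,k^4L^2\tau$.

  Let $A$ be as in the statement, and suppose that it contains both a
  neighbor of $v$ and a neighbor of $u$. The first is in $F\sm F^+$, and
  so in $R_1\subseteq R_j$. The second is in $X$, and so not in $R_j$.
  As $A$ is connected, it contains an edge $yz$ with $y\in R_j$ and
  $z\notin R_j$. Every vertex of $A$ is in $X$ or in $F\sm F^+$. If
  $z\in X$ then $z\in S_{uv}$, and if $z\in F\sm F^+$ then $z\in T_{uv}$.
  Both are impossible.
\end{proof}

We say that $G$ is \emph{robust} if
\[
  \alpha(G)<\frac{m}{5000\,k^6L^5\tau}
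\]
and $G$ has no balanced separator with at most $8\eps m=m/(2L)$ vertices.
Our goal is to show that $G$ is never robust. Robustness has two
consequences that we use throughout.

First, by Lemma~\ref{l:hall},
\begin{equation}
  \label{e:small}
  \text{if }\rho(X)\le310\,k^6L^4\tau,\text{ then }|X|\le\eps m .
\end{equation}
In particular, a light set has at most $\eps m$ vertices.

Second, if $|W|\le8\eps m$, then $G\sm W$ has a unique component with more
than $m/2$ vertices. We denote it by $\beta(W)$. If $W\subseteq W'$ and
$|W'|\le8\eps m$, then $\beta(W')\subseteq\beta(W)$.

When $G$ is robust, a vertex $v$ is \emph{remote} if there is a set $W$
with $|W|\le2\eps m$ such that $\beta(W)$ is disjoint from $N[v]$.

\begin{lemma}
  \label{l:remote}
  If $G$ is robust, then the vertices that are not remote form a light
  set.
\end{lemma}

\begin{proof}
  Let $K$ be a clique with $|K|>2k/3$. We have to find a remote vertex
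  in $K$. Let $C$ be the set of common neighbors of $K$, which is light.
  Let $W$ be the union of $K$, $C$, and the sets $S_{uv}$ and $T_{uv}$
  given by Lemma~\ref{l:edge} for the fewer than $k^2/2$ edges $uv$ of
  $K$. The sets $T_{uv}$ contain at most $\eps m$ vertices in total. The
  rest of $W$ has Hall ratio at most $k+\tau+51\,k^6L^2\tau$, so it has at
  most $\eps m$ vertices by~\eqref{e:small}. Hence $|W|\le2\eps m$.

  Every vertex of $\beta(W)$ has a non-neighbor in $K$. Choose a largest
  connected set $A\subseteq\beta(W)$ that is anticomplete to some vertex
  $v$ of $K$. Suppose that $A\ne\beta(W)$. Then some
  $z\in\beta(W)\sm A$ has a neighbor in $A$, and $z$ is adjacent to $v$
  by the choice of $A$. Let $u\in K$ be non-adjacent to $z$. The
  connected set $A\cup\{z\}$ contains no common neighbor of $u$ and $v$.
  By Lemma~\ref{l:edge}, it is anticomplete to $u$ or to $v$, contrary
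  to the choice of $A$.

  So $A=\beta(W)$. Since $v\in W$, the vertex $v$ is remote.
\end{proof}

\section{Growing a separator}
\label{sec:sep}

A remote vertex can be cut off by deleting few vertices compared with
$m$. This is not enough, because we will need to cut off very many of
them. We show that the cut can be chosen to consist of a set of small
Hall ratio, and a set that is small compared with the part being cut off.
Lemma~\ref{l:union} will then control the union of the sets of the first
kind, and counting will control the others.

Put $J=16L^2$. Since $1+\eps\ge2^{\eps}$, we have
\begin{equation}
  \label{e:J}
  (1+\eps)^J\ge2^{L}>m .
\end{equation}
The next lemma is standard.

\begin{lemma}
  \label{l:ldd}
  Every graph $H$ with at most $m$ vertices has a set $T$ of at most
  $\eps|V(H)|$ vertices such that each component of $H\sm T$ is contained
  in a ball of radius $J$ of $H$.
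\end{lemma}

\begin{proof}
  We use induction on $|V(H)|$, the empty graph being trivial. Let $R_j$
  be the ball of radius $j$ around some vertex. By~\eqref{e:J}, there is
  $j<J$ with $|R_{j+1}|\le(1+\eps)|R_j|$. Take for $T$ the union of
  $R_{j+1}\sm R_j$ and the set given by induction for $H\sm R_{j+1}$.
\end{proof}

Put $\sigma_1=204\,k^2L^3\tau$, so that $(2J+2)\sigma_0\le\sigma_1$.

\begin{lemma}
  \label{l:enclose}
  Suppose that $G$ is robust. Let $Z\subseteq V(G)$ satisfy
  $|Z|\le3\eps m$, let $H$ be an induced subgraph of $G$ that contains
  $\beta(Z)$, and let $x\in V(H)$ be remote. Then there are a connected
  set $E\subseteq V(H)$ containing $x$, and sets
  $S,T\subseteq V(H)\sm E$, such that:
  \begin{itemize}
  \item $N(E)\cap V(H)\subseteq S\cup T$;
  \item $\rho(S)\le\sigma_1$ and $|T|\le\eps|E|$;
  \item $|V(H)\sm E|>m/2$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $X=N(x)\cap V(H)$ and $F=V(H)\sm N[x]$, and define $F^+$ with
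  $u=x$. By Lemma~\ref{l:plus} and~\eqref{e:small}, $|F^+|\le\eps m$. Let
  $T_0$ be given by Lemma~\ref{l:ldd} for $G[F\sm F^+]$, and let $W$ be a
  set showing that $x$ is remote. The set $Z'=Z\cup W\cup F^+\cup T_0$
  has at most $7\eps m$ vertices, so $\beta(Z')$ is defined. It lies in
  $\beta(Z)\cap\beta(W)$, and hence in $F\sm(F^+\cup T_0)$. By the choice
  of $T_0$, there is a vertex $s\in F\sm F^+$ such that the balls $R_j$
  around $s$ in $G[F\sm F^+]$ satisfy $\beta(Z')\subseteq R_J$. Thus
  $|R_J|>m/2$.

  For $j\ge0$, let $S_j=F^+\cup(N(R_j)\cap X)$, and let $E_j$ be the
  component of $H\sm(R_j\cup S_j)$ that contains $x$. Then
  $E_{j+1}\subseteq E_j$. By~\eqref{e:J}, there is $j$ with $J\le j<2J$
  and $|E_j|\le(1+\eps)|E_{j+1}|$. Set
  \[
    E=E_{j+1},\qquad S=S_{j+1},\qquad T=N(E)\cap R_{j+1}.
  \]
  The first conclusion holds because $E$ is a component of
  $H\sm(R_{j+1}\cup S)$. The third holds because $E$ is disjoint from
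  $R_J$. By Lemmas~\ref{l:plus} and~\ref{l:ball},
  $\rho(S)\le\tau+(2J+1)\sigma_0\le\sigma_1$.

  It remains to bound $|T|$. Let $t\in T$, and let $e\in E$ be adjacent
  to $t$. Every neighbor of $R_j$ in $H$ belongs to $R_{j+1}\cup S_j$,
  which is disjoint from $E$. So $t\notin R_j$. Also $t\notin S_j$,
  because $t\in F\sm F^+$. Since $e\in E_j$, it follows that $t\in E_j$.
  Hence $T\subseteq E_j\sm E_{j+1}$, and $|T|\le\eps|E|$.
\end{proof}

We can now prove the separator theorem. We repeat the standing
assumptions in its statement.

\begin{theorem}
  \label{th:sep}
  Let $k\ge2$ and $L\ge1$ be integers and let $\tau\ge1$. Let $G$ be an
  odd-hole-free graph on $m$ vertices, with $1\le m\le2^{L-1}$ and
  $\omega(G)\le k$. Suppose that $\rho(X)\le\tau$ whenever
  $X\subseteq V(G)$ and $\omega(X)\le2k/3$. Then either:
  \begin{itemize}
  \item $G$ has a stable set of size at least
    $m/(5000\,k^6L^5\tau)$; or
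  \item $G$ has a balanced separator of size at most $m/(2L)$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Suppose for a contradiction that $G$ is robust. Let $U$ be the set of
  vertices that are not remote. By Lemma~\ref{l:remote}
  and~\eqref{e:small}, $|U|\le\eps m$. Put
  $\sigma_2=6kL\sigma_1=1224\,k^3L^4\tau$. Since $k\ge2$, we have
  $2\sigma_2\le306\,k^6L^4\tau$.

  A \emph{state} is a pair $(Y,D)$ of disjoint subsets of $V(G)\sm U$
  with $|Y|<m/2$ and $|D|\le\eps|Y|$. Its \emph{frontier} is
  $N(Y)\sm(U\cup D)$, and its \emph{remainder} is the graph
  $G\sm(U\cup D\cup Y)$.

  \medskip\noindent
  (1) \emph{Let $(Y,D)$ be a state whose frontier has Hall ratio at most
  $2\sigma_2$, and let $H$ be its remainder. Then $H$ is non-empty, and
  for every $x\in V(H)$ there are sets $E,S,T$ as in
  Lemma~\ref{l:enclose}. Moreover, $(Y\cup E,D\cup T)$ is a state.}
  \medskip

  Let $Z$ be the union of $U$, $D$ and the frontier. By~\eqref{e:small},
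  $|Z|\le3\eps m$. Since $N(Y)\subseteq Z$ and $|Y|<m/2$, the set
  $\beta(Z)$ is disjoint from $Y$. So $H$ contains $\beta(Z)$. Every
  vertex of $H$ is remote, and so Lemma~\ref{l:enclose} applies. The set
  $Y\cup E$ is disjoint from $V(H)\sm E$, which gives $|Y\cup E|<m/2$.
  Also $|D\cup T|\le\eps|Y|+\eps|E|$. This proves~(1).

  \medskip
  Call a state $(Y,D)$ \emph{good} if its frontier $A$ satisfies
  $\rho(A)\le\sigma_2$, and either $A$ is empty or $A\subseteq N(R)$ for
  some connected set $R\subseteq Y$. The state $(\emptyset,\emptyset)$ is
  good. Choose a good state $(Y,D)$ with $|Y|$ maximum, and let $A$ be
  its frontier.

  Suppose first that $A$ is empty. Apply~(1) to any vertex of the
  remainder. The frontier of the new state is contained in $S\cap N(E)$,
  so the new state is good. This contradicts the choice of $Y$.

  So $A$ is non-empty, and $A\subseteq N(R)$ for a connected set
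  $R\subseteq Y$. Starting from $(Y_0,D_0)=(Y,D)$, we build a sequence of
  states. As long as the remainder of $(Y_{i-1},D_{i-1})$ contains a
  vertex $x_i$ of $A$, we apply~(1) to $x_i$. This gives sets
  $E_i,S_i,T_i$, and we put
  \[
    (Y_i,D_i)=(Y_{i-1}\cup E_i,\;D_{i-1}\cup T_i).
  \]
  The next claim shows, by induction on $i$, that~(1) can be applied at
  every step. Let $B_i$ be the set of vertices of the frontier of
  $(Y_i,D_i)$ that are not in $A$.

  \medskip\noindent
  (2) \emph{We have $\rho(B_i)\le\sigma_2$. Hence the frontier of
  $(Y_i,D_i)$ has Hall ratio at most $2\sigma_2$.}
  \medskip

  Since $N(Y)\subseteq U\cup D\cup A$, the set $B_i$ is anticomplete to
  $Y$, and in particular to $R$. So every vertex of $B_i$ has a neighbor
  in one of $E_1,\dots,E_i$. Let $1\le h\le i$. The set $R\cup E_h$ is
  connected, because $x_h\in E_h$ has a neighbor in $R$. The set $B_i$
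  lies in the remainder of $(Y_{h-1},D_{h-1})$ and is disjoint from
  $E_h\cup T_h$. So $N(E_h)\cap B_i\subseteq S_h$. The sets $E_h$ are
  non-empty and pairwise disjoint, so $i\le m$. Lemma~\ref{l:union} now
  gives $\rho(B_i)\le6kL\sigma_1=\sigma_2$. This proves~(2).

  \medskip
  The sequence stops at some $i\ge1$ with $A\subseteq Y_i\cup D_i$. The
  frontier of $(Y_i,D_i)$ is then $B_i$. Each of its vertices has a
  neighbor in the connected set $R\cup E_1\cup\dots\cup E_i$. By~(2), the
  state $(Y_i,D_i)$ is good. Since $|Y_i|>|Y|$, this is a contradiction.
\end{proof}

\section{$\chi$-bounding odd-hole-free graphs}
\label{sec:chi}

\begin{lemma}
  \label{l:step}
  Under the hypotheses of Theorem~\ref{th:sep},
  $\rho(G)\le10^4\,k^6L^5\tau$.
\end{lemma}

\begin{proof}
  Put $\Lambda=5000\,k^6L^5\tau$ and $\theta=1-1/(2L)$. We show by
  induction on $h\ge1$ that every induced subgraph $H$ of $G$ on $h$
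  vertices satisfies
  \[
    \alpha(H)\ge h\,\theta^{\log h}/\Lambda .
  \]
  This is clear if $\alpha(H)\ge h/\Lambda$, and in particular if $h=1$.
  Otherwise, by Theorem~\ref{th:sep} applied to $H$, there is a balanced
  separator $W$ of $H$ with $|W|\le h/(2L)$. The components of $H\sm W$
  have at least $\theta h$ vertices in total, and at most $h/2$ each.
  Taking a largest stable set in each of them, we get by induction
  $\alpha(H)\ge\theta h\cdot\theta^{\log h-1}/\Lambda$, as required.

  Finally, $\theta^{\log h}\ge\theta^L\ge1/2$, so $\rho(G)\le2\Lambda$.
\end{proof}

\begin{theorem}
  \label{th:main}
  Every odd-hole-free graph $G$ with $n\ge2$ vertices and clique number
  $\omega$ satisfies $\chi(G)\le(2\omega\log n)^{24\log\omega}$.
\end{theorem}

\begin{proof}
  We may assume that $\omega\ge2$. Put $L=\lceil\log n\rceil+1$. Then
  $n\le2^{L-1}$, $1+\ln n\le L$ and $2\le L\le2\log n$. For
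  $1\le k\le\omega$, let $r(k)$ be the largest Hall ratio of an induced
  subgraph of $G$ with clique number at most $k$. We have $r(1)=1$. For
  $k\ge2$, Lemma~\ref{l:step} with $\tau=r(\lfloor2k/3\rfloor)$ gives
  \[
    r(k)\le10^4\,k^6L^5\,r(\lfloor2k/3\rfloor)
        \le(\omega L)^{13}\,r(\lfloor2k/3\rfloor),
  \]
  because $10^4\le4^7\le(\omega L)^7$. By induction,
  $r(k)\le(\omega L)^{13\log_{3/2}k}$. Since $13/\log(3/2)<23$, we obtain
  $\rho(G)\le(\omega L)^{23\log\omega}$. By Lemma~\ref{l:hall},
  \[
    \chi(G)\le L\rho(G)\le(\omega L)^{24\log\omega}
      \le(2\omega\log n)^{24\log\omega}.\qedhere
  \]
\end{proof}

\begin{corollary}
  \label{c:main}
  Let $G$ be an odd-hole-free graph with $n$ vertices and clique number
  $\omega\ge2$.
  \begin{itemize}
  \item If $n\le2^{\omega^d}$, then
    $\chi(G)\le\omega^{24(d+2)\log\omega}$.
  \item If $\omega$ is large enough and
    $\log\log n\le\omega/(25\log\omega)$, then $\chi(G)\le2^{\omega-1}$.
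  \end{itemize}
\end{corollary}

\begin{proof}
  In the first case, $2\omega\log n\le\omega^{d+2}$. In the second case,
  Theorem~\ref{th:main} gives
  $\log\chi(G)\le24(1+\log\omega)\log\omega+24\omega/25$, which is at
  most $\omega-1$ for large $\omega$.
\end{proof}

\section{Open questions}
\label{sec:open}

\subsection*{Removing the dependence on $n$}

Is $\chi(G)\le\omega(G)^{O(\log\omega(G))}$ for all odd-hole-free graphs
$G$? The main losses of $\log n$ occur when we sort vertices by degree in
Lemma~\ref{l:union}, when we look for a thin layer of a search, and when
we split recursively in Lemma~\ref{l:step}.

The last loss cannot be avoided by an argument about separators alone.
There are graphs of arbitrarily large chromatic number that have a
tree-decomposition in which every bag induces a bipartite
graph~\cite{Se}. This suggests the following question. Is there a
polynomial $p$ such that $\chi(G)\le p(\omega(G))\,t$ whenever $G$ is
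odd-hole-free and has a tree-decomposition whose bags induce
$t$-colorable graphs?

\subsection*{A constant exponent}

Can the exponent $24\log\omega$ in Theorem~\ref{th:main} be replaced by a
constant $c$? This would already give the bound $\chi_f\le\omega^c$ on
the fractional chromatic number, with no dependence on $n$. Indeed,
odd-hole-free graphs are closed under substitution, and both $\chi_f$ and
$\omega$ are multiplicative under lexicographic powers
(see~\cite{CPST}). Applying the bound to the $t$-th power of $G$ would
give $\chi_f(G)^t\le(2\omega^t\,t\log n)^c$, and one can then take $t$-th
roots and let $t$ tend to infinity.

\subsection*{Long holes}

Graphs with no long hole are also $\chi$-bounded (see the
survey~\cite{survey}). Does a bound of the form
$(\omega\log n)^{O(\log\omega)}$ hold for them? The arguments of
Sections~\ref{sec:clique} and~\ref{sec:sep} use odd holes only through
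Lemmas~\ref{l:union} and~\ref{l:plus}, so these are the two statements
that would need a replacement.

\end{document}
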